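# Optimal volume bounds for del Pezzo surfaces and unboundedness of regular Fano varieties over imperfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest anticanonical volume of an $\epsilon$-lc del Pezzo surface over any given field of characteristic $p>0$. Over a non-F-finite field, regular Fano varieties of each dimension $n\ge\max\{2,p-1\}$ are unbounded, and so are regular Fano threefolds when $p=5$.

## 1. Introduction

The generic fibre of a Mori fibre space in characteristic $p>0$ is a Fano variety over a field $k$ that is usually imperfect. How large this variety can be depends on
$$N:=[k:k^p].$$
Tanaka [Tan26] proved that regular del Pezzo surfaces are bounded when $N$ is bounded, and that their degrees are unbounded when $N=\infty$ and $p\in\{2,3\}$. Bhutani, Tanaka and Waldron [BTW26] extended the first statement to $\epsilon$-lc surfaces. We give the optimal volume bound in the first statement and extend the second to every characteristic.

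Fix $0<\epsilon\le1$. A normal projective surface $X$ with $H^0(X,\mathcal O_X)=k$ is of *$\epsilon$-del Pezzo type* if there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is $\epsilon$-lc and $-(K_X+\Delta)$ is nef and big.

**Theorem 1.1** (Theorem 4.3, Subsection 5.2). *Let $k$ be a field of characteristic $p>0$ and set $\nu:=\lfloor2/\epsilon\rfloor$. The supremum of $\operatorname{vol}(-K_X)$ over all surfaces $X$ of $\epsilon$-del Pezzo type over $k$ is*
$$\max\Big\{9,\ \nu+4+\frac4\nu,\ w\Big\},$$
*where $w$ is given by the following table.*

| $p$ | condition | $w$ |
|---|---|---|
| $\ge5$ | none | $0$ |
| $3$ | none | $N/3$ |
| $2$ | $N\le4$ | $0$ |
| $2$ | $N=8$ | $16$ |
| $2$ | $N\ge16,\ \epsilon>2/3$ | $N$ |
| $2$ | $N\ge16,\ \epsilon\le2/3$ | $4N/3$ |

*When finite, the supremum is attained by an $\epsilon$-lc del Pezzo surface, which can be chosen regular if $\epsilon>2/3$.*

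For regular surfaces and $N=p^e$, the estimate used in [Tan26] is $K_X^2\le\max\{9,2^{2e+1}\}$. For $p=2$ this is quadratic in $N$, whereas the true growth is linear. Note also that the contributions of the singularities and of the field combine as a maximum rather than a product.

For $p\ge5$ the volume of a surface is bounded independently of the field. Unboundedness reappears in higher dimension.

**Theorem 1.2** (Theorem 6.1, Theorem 6.2). *Let $k$ be a field of characteristic $p>0$ with $N=\infty$. Assume that*
$$n\ge\max\{2,p-1\}\qquad\text{or}\qquad(n,p)=(3,5).$$
*Then there are regular Fano varieties $X$ over $k$ of dimension $n$ and Picard number one with $(-K_X)^n$ arbitrarily large. These varieties are not birationally bounded.*

Thus the least dimension in which regular Fano varieties have unbounded degree is exactly three for $p=5$. For $p\ge7$ we show that it is at most $p-1$, and we do not determine it.

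### 1.1. Proof of Theorem 1.1

The minimal model program reduces the problem to a regular surface $S$ that has Picard number one or is a conic bundle.

For Gorenstein surfaces of Picard number one with $H^1(\mathcal O)\ne0$, we use the torsor method of [Tan26]. It can require two successive torsors, which a priori costs a factor $N^2$. Lemma 2.2 shows that their composite has height one, so the cost is only $N$. For regular surfaces with $H^1(\mathcal O)=0$, Noether's formula bounds the geometric multiplicity.

On a conic bundle, the volume is determined by the negative curve, and a congruence leaves few possibilities. The value $4N/3$ is attained by contracting a curve on an inseparable quotient of the Hirzebruch surface $\mathbb F_6$.

### 1.2. Proof of Theorem 1.2

Following [Tan26], we divide a variety over $k'\subset k^{1/p}$ by a derivation whose constants in $k'$ are exactly $k$. Lemma 5.1 produces such derivations for every $p$, with $[k':k]$ arbitrarily large. Applied to $\mathbb P^n$, it gives Fano quotients when $n\ge\max\{2,p-1\}$.

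For $(n,p)=(3,5)$ we start instead from the singular threefold
$$\{z^2=x_0y_0+x_1y_1\}\subset\mathbb P(1,1,3,5,5),$$
and choose the derivation so that the quotient is regular.

### 1.3. Related results

*Volumes.* Over $\mathbb C$, the optimal bound $\max\{9,\nu+4+4/\nu\}$ for $\epsilon$-lc weak log del Pezzo surfaces is due to Jiang [Jia13]. Over imperfect fields, boundedness is studied in [Tan24], [BM24], [BD26] and [BTW26]. The invariants of the negative curve in Section 4 come from [BT22] and [BM24]. In [BTW26, Lemma 3.2] they give $K_S^2\le8\cdot5^e$ when $-K_S$ is not nef. The regular surfaces attaining the values $N/3$, $16$ and $N$ were constructed in [Tan26].

*Non-reduced Fano varieties.* Fermat-type hypersurfaces of degree $p$ give geometrically non-reduced regular Fano $n$-folds for $p\le n+1$ (see [JW21]). Our threefolds lie outside this range. The closest earlier example is a geometrically non-reduced regular $K$-trivial surface in characteristic five, due to Wang and Zhang [WZ26].

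## 2. Preliminaries

### 2.1. Notation

1. Varieties are integral. For a projective variety $X$ we set $k_X:=H^0(X,\mathcal O_X)$. If $X$ is normal, then $k_X$ is algebraically closed in $K(X)$.
2. Del Pezzo surfaces and Fano varieties are normal and projective, with $k_X=k$ and $-K_X$ ample.
3. Degrees, volumes and Euler characteristics are computed over $k$.
4. $\Omega_X$ denotes the sheaf of absolute differentials.
5. For geometrically irreducible $X$, the *geometric multiplicity* $\mu(X)$ is the length of the generic local ring of $X_{\bar k}$. It is a power of $p$ and a birational invariant.

### 2.2. $\alpha_{\mathcal L}$-torsors

Let $L$ be a Cartier divisor on a normal projective variety $X$, and let $e_j=g_{ij}e_i$ be local generators of $\mathcal O_X(L)$. An $\alpha_{-L}$-torsor $f:Y\to X$ is given by local equations $t_i^p=\tau_i$, glued by $t_j=g_{ij}t_i+c_{ij}$. It carries a derivation and a homomorphism
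$$D_f=\partial_{t_i}\otimes e_i:\mathcal O_Y\to\mathcal O_Y(f^*L),\qquad\eta_f:\mathcal O_X(pL)\to\Omega_X,\quad e_i^p\mapsto d\tau_i.$$
The kernel of $D_f$ is $\mathcal O_X$. We use three facts from [Mad16] and [Tan26, Subsection 2.2].

- If $H^1(X,-L)\neq0$ and $H^1(X,-pL)=0$, then there is such a torsor with $Y$ integral.
- If $X$ is Gorenstein, then so is $Y$, and $K_Y\sim f^*(K_X-(p-1)L)$.
- For $p=2$, an inseparable double cover of regular projective curves is such a torsor.

**Lemma 2.1.** *Let $Y\to X$ be a finite surjective morphism of projective varieties, with $X$ normal and $k_X=k$. If $K(Y)^p\subset K(X)$, then $[k_Y:k]\le N$.*

*Proof.* The field $k_Y^p$ lies in $K(X)$ and is algebraic over $k^p$. Hence it lies in $k$. ∎

**Lemma 2.2.** *Let $Z\xrightarrow{g}Y\xrightarrow{f}X$ be morphisms of normal projective varieties, where $f$ is an $\alpha_{-L}$-torsor and $g$ is an $\alpha_{-M}$-torsor. If $H^0(Y,f^*L-pM)=0$, then $K(Z)^p\subset K(X)$.*

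*Proof.* Write $K(Z)=K(Y)(t)$, where $t^p=\tau$ is a local equation of $g$. The composite
$$\mathcal O_Y(pM)\xrightarrow{\eta_g}\Omega_Y\xrightarrow{D_f}\mathcal O_Y(f^*L)$$
vanishes by assumption. So $D_f(\tau)=0$, that is, $\tau\in K(X)$. Therefore $K(Z)^p=K(Y)^p(\tau)\subset K(X)$. ∎

### 2.3. Del Pezzo surfaces

We quote the following results. In each of them, $X$ is a normal projective $\mathbb Q$-factorial surface with $k_X=k$, and $A$ is an ample Cartier divisor.

**(D1)** [Tan26, Proposition 3.3]. If $-K_X\equiv2A+P$ with $P$ nef and $P\not\equiv0$, then $(X,A)\simeq(\mathbb P^2_k,\mathcal O(1))$.

**(D2)** [Tan26, Theorem 3.6]. If $\rho(X)=1$ and $-K_X\equiv2A$, then $H^1(X,-2A)=0$, and either $A^2=2$ or $H^1(X,-A)\neq0$.

**(D3)** [Tan26, Theorem 4.8]. If $X$ is a regular del Pezzo surface with $\rho(X)=2$ and $H^1(X,\mathcal O_X)\ne0$, then $p=2$ and $K_X^2=[k_Y:k]$ for an integral $\alpha_{K_X}$-torsor $Y\to X$.

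**(D4)** [Tan24, Theorem 4.6]. Let $X$ be a regular del Pezzo surface with $\rho(X)=1$. If $X$ is geometrically normal, then $K_X^2\le9$. Otherwise, let $Z$ be the normalisation of $(X_{\bar k})_{\rm red}$ and $A_Z$ the pullback of $-K_X$. Then one of the following holds.

- $p=3$, and $(Z,A_Z)$ is $(\mathbb P^2,\mathcal O(1))$ or $(\mathbb P(1,1,3),\mathcal O(3))$.
- $p=2$, and $(Z,A_Z)$ is $(\mathbb P^2,\mathcal O(1))$, $(\mathbb P^2,\mathcal O(2))$, $(\mathbb P(1,1,2),\mathcal O(2))$ or $(\mathbb P(1,1,4),\mathcal O(4))$.

**(D5)** [Tan18a, Theorem 4.2], [JW21, Theorem 1.1]. Let $l$ be $k^{1/p}$ or $\bar k$, let $Y$ be the normalisation of $(X_l)_{\rm red}$, and let $f:Y\to X$ be the induced morphism. Then $K_Y+C\sim f^*K_X$ for an effective Weil divisor $C$, which is zero exactly when $X$ is geometrically normal.

The divisibility argument in the next lemma is of the kind used in [ELW15].

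**Lemma 2.3.** *If $X$ is a regular projective surface with $k_X=k$, then $\mu(X)$ divides $12\chi(X,\mathcal O_X)$.*

*Proof.* As $X$ is a local complete intersection over $k$, it has a virtual tangent bundle, with Chern classes $c_1,c_2$. Riemann–Roch [Ful98, Section 18.3] gives
$$12\chi(X,\mathcal O_X)=\deg\big((c_1^2+c_2)\cap[X_{\bar k}]\big).$$
Finally, $[X_{\bar k}]=\mu(X)[(X_{\bar k})_{\rm red}]$. ∎

## 3. Case $\rho(X)=1$

**Proposition 3.1.** *Let $X$ be a $\mathbb Q$-factorial Gorenstein del Pezzo surface with $\rho(X)=1$ and $H^1(X,\mathcal O_X)\ne0$. Then either $p=2$ and $K_X^2\le N$, or $p=3$ and $K_X^2\le N/3$.*

*Proof.* Write $A$ for $-K_X$ and for its pullbacks. By Serre duality, $H^1(X,-A)\neq0$, and there is a largest $j\geq1$ with $H^1(X,-jA)\ne0$. We obtain an integral $\alpha_{-jA}$-torsor $Y\to X$. Its normalisation $Y'$ is $\mathbb Q$-factorial of Picard number one, being a finite purely inseparable cover of $X$. If $C$ is the conductor, then
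$$-K_{Y'}\sim(1+(p-1)j)A+C.$$

Suppose that $(p-1)j\ge2$ or $C\ne0$. Then (D1), applied over $k_{Y'}$, gives $(Y',A)\simeq(\mathbb P^2_{k_{Y'}},\mathcal O(1))$. Hence $p\le3$, and $pK_X^2=[k_{Y'}:k]\le N$ by Lemma 2.1.

Otherwise $p=2$, $j=1$ and $C=0$. Then $Y$ is normal and $-K_Y\sim2A$, so (D2) applies over $k_Y$. In its first case, $2K_X^2=2[k_Y:k]\le2N$.

In its second case there is an integral $\alpha_{-A}$-torsor $Z\to Y$. On the normalisation of $Z$, the anticanonical divisor is $3A$ plus the conductor. By (D1) the conductor vanishes and $(Z,A)\simeq(\mathbb P^2_{k_Z},\mathcal O(1))$. Since $H^0(Y,A-2A)=0$, Lemma 2.2 gives $K(Z)^2\subset K(X)$. Thus $4K_X^2=[k_Z:k]\le N$. ∎

**Proposition 3.2.** *Let $X$ be a regular del Pezzo surface with $\rho(X)=1$ and $H^1(X,\mathcal O_X)=0$. Then either $K_X^2\le9$, or $p=2$, $K_X^2=16$ and $N\geq8$.*

*Proof.* Assume $K_X^2>9$, and use the notation of (D4). We have $K_X^2=\mu(X)A_Z^2$. As $\chi(X,\mathcal O_X)=1$, the $p$-power $\mu(X)$ divides $12$ by Lemma 2.3. This forces $p=2$ and $\mu(X)=A_Z^2=4$.

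It remains to prove $N\geq8$, and we may assume $N<\infty$. Take $f:Y\to X$ and $C\neq0$ as in (D5) for $l=k^{1/2}$. Since $K(Y)^2\subset K(X)$, we have $k_Y=k^{1/2}$. For the same reason, $2C$ is the pullback of a divisor on $X$, so it is Cartier.

Applying (D5) to $Y$ over $k^{1/2}$ and to $g:Z\to Y$, we get
$$g^*C+C'\sim-K_Z-A_Z,\qquad C'\geq0.$$
The right-hand side is $\mathcal O(1)$ on $\mathbb P^2$, or $\mathcal O(2)$ on $\mathbb P(1,1,4)$. The Weil divisor $g^*C$ is effective and nonzero, and $2g^*C$ is Cartier. In both cases this forces $C'=0$.

Hence $Y$ is geometrically normal, and $16\deg f=NA_Z^2=4N$. Since $k^{1/2}\not\subset K(X)$, we have $\deg f\geq2$, and so $N\geq8$. ∎

## 4. The upper bound

### 4.1. Conic bundles

In this subsection $k$ is separably closed, $S$ is a regular projective surface with $k_S=k$, and $\pi:S\to B$ is a Mori fibre space over a curve. Every fibre is an integral plane conic [BT22, Proposition 2.18]. Hence $\mathcal E:=\pi_*\omega_{S/B}^{-1}$ has rank three, and $S$ is a divisor in $\mathbb P:=\mathbb P_B(\mathcal E)$. By adjunction,
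$$\mathcal O_{\mathbb P}(S)|_S\simeq\omega_{S/B}^{-2}\otimes\pi^*(\det\mathcal E)^{-1}.\tag{4.1}$$
Let $F$ be the numerical class of $\pi^*b/[k(b):k]$ for a closed point $b$. Then $K_S\cdot F=-2$.

Let $\Gamma\subset S$ be an integral curve dominating $B$ with $H^1(\Gamma,\mathcal O_\Gamma)=0$. Define integers $d,m,n$ by
$$d=[k_\Gamma:k],\qquad m=\Gamma\cdot F=[K(\Gamma):K(B)],\qquad\Gamma^2=-nd.$$
Adjunction gives $K_S\cdot\Gamma=(n-2)d$. For a line bundle, $\deg_\Gamma$ denotes the degree over $k_\Gamma$ of its pullback to $\Gamma$. This is an integer.

**Lemma 4.1.** *The following hold.*

1. $K_S^2=4d\,(n-m(n-2))/m^2$.
2. *$m$ divides $4n$, and $\deg_\Gamma\det\mathcal E\equiv4n/m\pmod4$.*
3. *If $p\nmid m$, then $d=1$. If $m=p$, then $d\le N$.*

*Proof.* For (1), write $-K_S\equiv\frac2m\Gamma+cF$ and determine $c$ by intersecting with $\Gamma$ (cf. [BM24, Lemma 5.5]).

For (2), Riemann–Roch on $S$ gives
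$$\chi(B,\mathcal E)=\chi(S,-K_{S/B})=3\chi(B,\mathcal O_B)+K_{S/B}^2.$$
So $\deg\mathcal E=K_{S/B}^2=K_S^2+4\deg K_B$. Multiplying by $m/d$ yields
$$\deg_\Gamma\det\mathcal E=\frac{4n}m-4(n-2)+4\deg_\Gamma K_B.$$

For (3), each $\alpha\in k_\Gamma$ is purely inseparable over $k$. Its degree over $K(B)$ is therefore a power $q$ of $p$ dividing $m$. Then $\alpha^q\in K(B)$, and hence $\alpha^q\in k$. ∎

**Lemma 4.2.** *If $(p,m,n)=(2,4,3)$, then $d\le2N$.*

*Proof.* We may assume $N<\infty$. Then the absolute differentials of regular $k$-varieties are locally free of finite rank. Since $\deg_\Gamma K_S=1$, we have $\Gamma\simeq\mathbb P^1_{k_\Gamma}$.

If $k_\Gamma^2\subset k$, we are done. Otherwise choose $\alpha\in k_\Gamma$ with $\alpha^2\notin k$. Then $K(\Gamma)=K(B)(\alpha)$. Let $B'$ be the normalisation of $B$ in $K(B)(\alpha^2)$. The double cover $h:B'\to B$ is an $\alpha_{-L}$-torsor and $\Gamma\to B'$ is an $\alpha_{-M}$-torsor, for some $L$ and $M$. Put $a=\deg_\Gamma L$ and $b=\deg_\Gamma M$. As $K(\Gamma)^2\not\subset K(B)$, Lemma 2.2 gives $a\geq2b$.

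We claim that $a\le1$. The map $\eta_h:\mathcal O_B(2L)\to\Omega_B$ vanishes nowhere. Indeed, at a zero of $d\tau$ the function $\tau$ would be a square modulo the square of the maximal ideal, and $B'=\{t^2=\tau\}$ would not be regular. We thus obtain subbundles
$$\mathcal O_\Gamma(2a)\subset\Omega_B|_\Gamma\subset\Omega_{\mathbb P}|_\Gamma.$$
The first maps to zero in $\Omega_\Gamma$, because $\tau$ is a square on $\Gamma$. Its map to $\Omega_S|_\Gamma$ therefore factors through the conormal bundle $\mathcal O_\Gamma(3)$ of $\Gamma$ in $S$.

If $a\geq2$, this map is zero. Then the line subbundle $\mathcal O_\Gamma(2a)$ coincides with
$$\ker(\Omega_{\mathbb P}|_\Gamma\to\Omega_S|_\Gamma)=\mathcal O_{\mathbb P}(-S)|_\Gamma.$$
The latter has odd degree by (4.1) and Lemma 4.1(2). This contradiction proves the claim.

It follows that $b\le0$. The canonical bundle formula for $\Gamma\to B'$ gives $2\deg K_{B'}=(b-2)d\le-2d$. On the other hand, $\deg K_{B'}\geq-2[k_{B'}:k]\geq-2N$ by Lemma 2.1. Hence $d\le2N$. ∎

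### 4.2. Surfaces of $\epsilon$-del Pezzo type

**Theorem 4.3.** *If $X$ is of $\epsilon$-del Pezzo type over $k$, then $\operatorname{vol}(-K_X)\le\max\{9,\nu+4+4/\nu,w\}$.*

*Proof.* Passing to the separable closure preserves $N$, the volume and the hypothesis. So we may assume that $k$ is separably closed.

Take the minimal resolution $W$ of $X$, and contract $(-1)$-curves until none is left [Tan18b]. Call the resulting regular surface $S$. Then
$$\operatorname{vol}(-K_X)\le\operatorname{vol}(-K_W)\le\operatorname{vol}(-K_S).$$
Let $\Delta_S$ be the pushforward of the crepant pullback of $\Delta$ to $W$. Its coefficients lie in $[0,1-\epsilon]$, and $-(K_S+\Delta_S)$ is nef and big.

If $\rho(S)=1$, then Propositions 3.1 and 3.2 apply. Otherwise $\rho(S)=2$ and there is a Mori fibre space $\pi:S\to B$ over a curve.

**Step 1.** *The bound holds if $S$ has no curve of negative self-intersection.*

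In this case the big divisor $-K_S$ is ample, and $S$ has a second Mori fibre space structure $S\to B_2$ over a curve. If $H^1(S,\mathcal O_S)\ne0$, then $p=2$ and $K_S^2\le N$ by (D3) and Lemma 2.1.

Otherwise $B_2$ is a conic. Let $\Gamma$ be the fibre over a closed point of $B_2$ of degree $d\le2$. By Lemma 4.1, $K_S^2=8d/m$, and $d=1$ if $m=1$. So $K_S^2\le8$.

**Step 2.** *If $\Gamma$ is a curve with $\Gamma^2<0$, then Subsection 4.1 applies to $\Gamma$, we have $2\le n\le\nu$, and*
$$\operatorname{vol}(-K_S)=nd\lambda^2,\qquad\lambda:=\frac2m+\frac2n-1>0.\tag{4.2}$$

The curve $\Gamma$ dominates $B$, since the fibres are irreducible. Let $\delta\le1-\epsilon$ be its coefficient in $\Delta_S$. Then $(K_S+\delta\Gamma)\cdot\Gamma\le0$, so $(K_S+\Gamma)\cdot\Gamma<0$ and $H^1(\Gamma,\mathcal O_\Gamma)=0$. The first inequality now reads $\delta\geq1-2/n$, which gives $n\le\nu$. Also $n\neq1$, because $S$ has no $(-1)$-curve.

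Set $P:=-K_S-(1-2/n)\Gamma$. Then $P\cdot\Gamma=0$ and
$$m\lambda=P\cdot F\geq-(K_S+\Delta_S)\cdot F>0.$$
Hence $P\equiv\lambda(\Gamma+\frac{nd}mF)$ is nef, and it is the positive part of the Zariski decomposition of $-K_S$. Computing $P^2$ gives (4.2).

**Step 3.** *The bound holds in the situation of Step 2.*

If $m=1$, then $d=1$ and the volume is $n+4+4/n\le\nu+4+4/\nu$. From now on $m\geq2$.

Suppose $n=2$, so that the volume is $K_S^2=8d/m^2$. If $H^1(S,\mathcal O_S)=0$, then $\deg K_B=-2$. Hence $d$ divides $\pi^*K_B\cdot\Gamma=-2m$, and $K_S^2\le16/m\le8$.

If $n=2$ and $H^1(S,\mathcal O_S)\neq0$, contract $\Gamma$ [Tan18b]. The contraction is crepant and gives a canonical del Pezzo surface of Picard number one. Canonical surface singularities are Gorenstein, rational and $\mathbb Q$-factorial [Kol13], so Proposition 3.1 applies.

Finally suppose $n\geq3$, which requires $\epsilon\le2/3$. The inequality $\lambda>0$ means $(m-2)(n-2)<4$. Since $m\mid4n$, three cases remain. Formula (4.2) and Lemmas 4.1(3) and 4.2 give the following.

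| $(m,n)$ | volume | if $d>1$ |
|---|---|---|
| $(2,n)$ | $4d/n\le4d/3$ | $p=2,\ d\le N$ |
| $(3,3)$ | $d/3$ | $p=3,\ d\le N$ |
| $(4,3)$ | $d/12$ | $p=2,\ d\le2N$ |

In each row the volume is at most $\max\{9,w\}$. ∎

## 5. Extremal examples

### 5.1. Construction

Let $\Lambda$ be a purely transcendental extension of $k$. Take a $k$-derivation $\theta$ of $\Lambda$ and $k$-linearly independent elements $q_0,\dots,q_{s-1}\in\Lambda$, with $s\geq2$. Fix $r\geq s$ with $p^r\le N$, and choose fields
$$k\subset k_0=k(\alpha_0,\dots,\alpha_{s-1})\subset k'=k_0(\beta_1,\dots,\beta_{r-s})\subset k^{1/p},\qquad[k':k]=p^r.$$
Write $\partial_i=\partial/\partial\alpha_i$, and consider the derivation $D_0:=\theta+\sum_iq_i\partial_i$ of the field $\Lambda\otimes_kk'$. It kills every $\beta_j$.

The next lemma replaces the recursions used for $p=2,3$ in [Tan26, Section 6]. The use of a Lie bracket to compute the constants is taken from there.

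**Lemma 5.1.** *Assume that $D_0^p=0$. If $r>s$, assume also that there is $\sigma=\sum_ic_iq_i$, with $c_i\in k_0$, such that*
$$D_0^{p-1}(\sigma)=0\qquad\text{and}\qquad\partial_0c_1\ne\partial_1c_0.$$
*Then there are $k$-derivations $P_i$ of $k'$ with $P_i|_{k_0}=\partial_i$ such that $D:=\theta+\sum_iq_iP_i$ satisfies*
$$D^p=0\qquad\text{and}\qquad k'\cap\ker D=k.$$

*Proof.* If $r=s$, take $D=D_0$. Assume $t:=r-s>0$, and set
$$C:=\sum_{j=1}^t(\beta_1\cdots\beta_{j-1})^{p-1}\frac\partial{\partial\beta_j}.$$
For $0\le a<p^t$ with base $p$ expansion $a=\sum a_jp^{j-1}$, put $b_a=\prod\beta_j^{a_j}$. These elements form a basis of $k'$ over $k_0$. For $a>0$, the element $C(b_a)$ is a nonzero multiple of $b_{a-1}$ plus a $k$-linear combination of the $b_{a'}$ with $a'<a-1$. Therefore $C^{p^t}=0$ and $k'\cap\ker C=k_0$.

Define
$$c_{ij}:=c_i^{p^j}\alpha_i^{p^j-1},\qquad P_i:=\partial_i+\sum_{j=0}^{t-1}c_{ij}C^{p^j},\qquad\sigma_j:=\sum_ic_{ij}q_i.$$
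Then $\sigma_0=\sigma$ and $D=D_0+\sum_j\sigma_jC^{p^j}$.

Every derivation $\delta$ in characteristic $p$ satisfies Hochschild's identity
$$\delta^{p-1}(u^{p-1}\delta u)=u^{p-1}\delta^p(u)-(\delta u)^p.$$
Hence $D_0^{p-1}(\alpha_i^{p-1}q_i)=-q_i^p$. Since $c_{i,j+1}=c_{ij}^p\alpha_i^{p-1}$, it follows that $D_0^{p-1}(\sigma_{j+1})=-\sigma_j^p$.

The operator $D-D_0$ belongs to the commutative algebra $(\Lambda\otimes_kk_0)[C]$, and $[D_0,-]$ acts on this algebra by differentiating coefficients. So Jacobson's formula reduces to
$$D^p=D_0^p+\sum_{j=0}^{t-1}\sigma_j^pC^{p^{j+1}}+\sum_{j=0}^{t-1}D_0^{p-1}(\sigma_j)C^{p^j}=\sigma_{t-1}^pC^{p^t}=0.$$

Let $u\in k'$ satisfy $Du=0$. The $q_i$ are linearly independent over $k'$, so $P_iu=0$ for all $i$. Since
$$[P_0,P_1]=(\partial_0c_1-\partial_1c_0)\,C,$$
we get $Cu=0$, that is, $u\in k_0$. Then $\partial_iu=0$ for all $i$, and $u\in k$. ∎

We recall the properties of quotients by foliations [Eke87, Proposition 2.4 and Corollary 3.4], [PW22, Proposition 2.10]. Let $Y$ be a normal variety over $k'$. Let $\mathcal F$ be a saturated sheaf of $k$-derivations of $\mathcal O_Y$, closed under brackets and $p$-th powers. Then the quotient $f:Y\to X$ is a finite purely inseparable morphism of degree $p^{\operatorname{rank}\mathcal F}$ onto a normal variety, and
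$$K_Y\sim f^*K_X+(p-1)c_1(\mathcal F).$$
Moreover, $X$ is regular below every point where $Y$ is smooth over $k'$ and $\mathcal F$ is a subbundle.

The references work over perfect fields. They apply here by spreading out, because all our examples are defined over the function field $\mathbb F_p(\alpha_i^p,\beta_j^p)$, over which $k$ is separable.

In each application, $\Lambda$ is the fraction field of the graded (Cox) coordinate ring of a geometrically normal, rational projective variety $V$. The derivation $\theta$ and the elements $q_i$ are homogeneous of a common degree $L$. We set $Y:=V_{k'}$.

**Proposition 5.2.** *In this setting, the derivation $D$ of Lemma 5.1 defines a rank one foliation on $Y$. Its quotient $f:Y\to X$ has the following properties.*

1. *$X$ is normal and projective, $k_X=k$, $\rho(X)=\rho(Y)$ and $\mu(X)=p^{r-1}$.*
2. *Suppose that $D:\mathcal O_Y\to\mathcal O_Y(L)$ is regular and nowhere vanishing on a smooth open set $Y^\circ$ whose complement has codimension at least two. Then $X$ is regular along $f(Y^\circ)$, and $f^*K_X\sim K_Y+(p-1)L$.*

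*Proof.* The derivation $q_0^{-1}D$ has degree zero, so it acts on $K(Y)$. Its $p$-th power is a multiple of itself, by Hochschild's formula and $D^p=0$. It therefore generates a foliation $\mathcal F$ of rank one.

We have $k_X=k'\cap\ker D=k$. Projectivity and the Picard number are preserved because $f$ is a finite universal homeomorphism.

As $\deg f=p$ and $k'\not\subset K(X)$, we have $K(Y)=K(X)k'$. So $Y\times_{k'}\bar k$ is the normalisation of $(X_{\bar k})_{\rm red}$. Comparing the degrees of an ample divisor on $X$ and of its pullback gives $p\,\mu(X)=p^r$.

In (2), $\mathcal F$ is a subbundle isomorphic to $\mathcal O(-L)$ on $Y^\circ$. The assertion follows from the facts recalled above. ∎

Since $D(\alpha_i)=q_i$, the derivation $D$ can vanish only at common zeros of the $q_i$. In particular, (2) holds with $Y^\circ=Y$ when $V$ is smooth, $\theta=0$ and the $q_i$ are sections of $L$ without common zero.

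### 5.2. Examples

**Example 5.3** (cf. [Tan26, Sections 5 and 6]). With $\theta=0$, the following data give regular del Pezzo surfaces.

1. Let $p=3$, $V=\mathbb P^2$, $q_i=x_i$ and $\sigma=\alpha_0q_1$. Then $-f^*K_X\sim\mathcal O(1)$ and $K_X^2=3^{r-1}$, for $r\geq3$.
2. Let $p=2$, $V=\mathbb P^2$, $q_i=x_i$ and $r=s=3$. Then $-f^*K_X\sim\mathcal O(2)$ and $K_X^2=16$.
3. Let $p=2$, $V=\mathbb P^1\times\mathbb P^1$, $(q_i)=(u_0v_0,u_1v_1,u_0v_1,u_1v_0)$ and $\sigma=\alpha_0q_1+\alpha_2q_3$. Then $D_0\sigma=q_0q_1+q_2q_3=0$. We get $-f^*K_X\sim\mathcal O(1,1)$ and $K_X^2=2^r$, for $r\geq4$.

**Proposition 5.4.** *Let $p=2$ and $8\le2^r\le N$. Then there is a $\frac23$-lc del Pezzo surface $X$ over $k$ with $K_X^2=\frac43\cdot2^r$.*

*Proof.* Let $V=\mathbb F_6$, with negative section $G$ and fibre $F$. Its Cox coordinates $u_0,u_1,z,y$ have degrees $F,F,G,G+6F$. Set $L=G+4F$ and
$$\theta=\frac y{u_0}\,\partial_{u_1},\qquad(q_0,q_1,q_2)=(zu_0^4,\ zu_1^4,\ zu_0^2u_1^2),\qquad\sigma=\alpha_0q_1+\alpha_2q_2.$$
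We have $\theta^2=0$ and $\theta(q_i)=0$. Hence $D_0^2=0$ and $D_0\sigma=q_0q_1+q_2^2=0$, so Lemma 5.1 applies.

On functions of degree zero, the Euler relation gives $u_0\partial_{u_0}=u_1\partial_{u_1}$, since $6=0$ in $k$. So $\theta$ also acts on them as $(y/u_1)\partial_{u_0}$, and $D:\mathcal O_Y\to\mathcal O_Y(L)$ is regular everywhere. The $q_i$ have no common zero outside $G$. Along $G$ we have $y\neq0$, and
$$D(u_1/u_0)=y/u_0^2,\qquad D(u_0/u_1)=y/u_1^2.$$
Thus $D$ vanishes nowhere. By Proposition 5.2, the quotient $f:Y\to S$ is regular, $k_S=k$, and
$$-f^*K_S\sim(2G+8F)-L=G+4F.$$

The local equations $zu_i^6/y$ of $G$ are killed by $D$. Hence $G=f^*\Gamma$ for a prime divisor $\Gamma$ on $S$, which is regular because $G\to\Gamma$ is faithfully flat. We have
$$-f^*\big(K_S+\tfrac13\Gamma\big)\sim_{\mathbb Q}\tfrac23(G+6F).$$
So $-(K_S+\frac13\Gamma)$ is semiample and big, and it contracts exactly $\Gamma$. Let $S\to X$ be this contraction. Then $-K_X$ is ample, and $K_X$ pulls back to $K_S+\frac13\Gamma$. Therefore $X$ is $\frac23$-lc, and
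$$K_X^2=\frac12\cdot\frac49\cdot6\cdot2^r=\frac43\cdot2^r.\qquad∎$$

*Proof of Theorem 1.1.* The upper bound is Theorem 4.3. The plane has degree $9$. The surface $\mathbb P(1,1,\nu)$ is $\frac2\nu$-lc, hence $\epsilon$-lc, and has degree $\nu+4+4/\nu$. If $9<w<\infty$, then Example 5.3 or Proposition 5.4 with $p^r=N$ attains $w$. If $w=\infty$, let $r\to\infty$. When $\epsilon>2/3$ we have $\nu+4+4/\nu=8$, so only the regular examples are needed. ∎

## 6. Unbounded examples

### 6.1. Case $n\geq p-1$

**Theorem 6.1.** *Let $n\geq\max\{2,p-1\}$ and $r\geq n+2$, and assume $p^r\le N$. Then there is a regular Fano $n$-fold $X$ over $k$ with $\rho(X)=1$, $\mu(X)=p^{r-1}$ and*
$$(-K_X)^n=\begin{cases}(n+2-p)^n\,p^{r-1}&\text{if }p\geq3,\\(n-1)^n\,2^{r-1}&\text{if }p=2.\end{cases}$$

*Proof.* Take $V=\mathbb P^n$ and $\theta=0$, so that $D_0^p=0$.

For $p\geq3$, let $q_i=x_i$ for $0\le i\le n$, and let $\sigma=\alpha_0x_1$. Then $D_0^2\sigma=0$.

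For $p=2$, let $(q_i)=(x_0^2,x_1^2,x_0x_1,x_2^2,\dots,x_n^2)$ and $\sigma=\alpha_0q_1+\alpha_2q_2$. Then $D_0\sigma=0$.

In both cases the $q_i$ have no common zero, so Proposition 5.2 gives a regular quotient $X$. The divisor $-f^*K_X$ is $\mathcal O(n+2-p)$ in the first case and $\mathcal O(n-1)$ in the second. It is ample. The degree follows from $\deg f=p$ and $[k':k]=p^r$. ∎

### 6.2. Case $(n,p)=(3,5)$

**Theorem 6.2.** *Let $p=5$ and $25\le5^r\le N$. Then there is a regular Fano threefold $X$ over $k$ with*
$$\rho(X)=1,\qquad\mu(X)=5^{r-1},\qquad(-K_X)^3=2\cdot5^r.$$

*Proof.* Give $x_0,x_1,z,y_0,y_1$ the weights $1,1,3,5,5$, and set
$$R:=k'[x_0,x_1,z,y_0,y_1]/(z^2-x_0y_0-x_1y_1),\qquad Y:=\operatorname{Proj}R.$$
The element $x_0$ is prime, and $R[x_0^{-1}]$ is a localised polynomial ring. So $R$ is factorial by Nagata's criterion, $Y$ is normal, and $\rho(Y)=1$. The same holds over $\bar k$.

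**Step 1.** *Construction of $X$.*

Take
$$\theta=\frac1z(y_1\partial_{x_0}-y_0\partial_{x_1}),\qquad(q_0,q_1)=(x_0,x_1),\qquad\sigma=\alpha_0x_1.$$
The derivation $\theta$ has degree one and kills the defining equation. The derivation $D_0$ kills $z,y_0,y_1$, and satisfies $D_0^2(x_i)=0$ and $D_0^3(\alpha_i)=0$. Hence $D_0^5=0$, and the Leibniz rule gives $D_0^4(\sigma)=0$.

Lemma 5.1 and Proposition 5.2 now give a derivation $D=\theta+x_0P_0+x_1P_1$ and a quotient $f:Y\to X$ with $k_X=k$, $\rho(X)=1$ and $\mu(X)=5^{r-1}$.

**Step 2.** *$X$ is regular.*

We work on the punctured cone $U:=\operatorname{Spec}R\setminus\{0\}$, which is smooth over $k'$. Its sheaf of $k$-derivations is the vector bundle
$$\mathcal T=T_{U/k'}\oplus\big(\mathcal O_U\otimes_{k'}\operatorname{Der}_k(k')\big).$$
In characteristic five, the Euler derivation of the grading is
$$E=x_0\partial_{x_0}+x_1\partial_{x_1}+3z\partial_z.$$
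We have $E^5=E$, $[E,D]=D$ and $D^5=0$. So the span of $E$ and $D$ over $K(U)$ defines a foliation $\mathcal G\subset\mathcal T$ of rank two.

Using $x_0y_0+x_1y_1=z^2$, we compute
$$E\wedge D=\Big(-z\,\partial_{x_0}\wedge\partial_{x_1}+3\,\partial_z\wedge(y_1\partial_{x_0}-y_0\partial_{x_1})\Big)+E\wedge(x_0P_0+x_1P_1).$$
The two terms are regular, and they lie in different direct summands of $\bigwedge^2\mathcal T$. The first vanishes only where $z=y_0=y_1=0$. The second vanishes only where $x_0=x_1=0$. Thus $E\wedge D$ is a regular, nowhere vanishing, decomposable bivector on $U$. It defines a section of the Grassmann bundle of $\mathcal T$, so $\mathcal G$ is a subbundle. Consequently $U/\mathcal G$ is regular.

Let $R':=\{a\in R:Ea=Da=0\}$. This is a graded ring, and its degrees are multiples of five. It contains the elements $x_0^5,x_1^5,y_0,y_1$ of degree five, which have no common zero on $U$. If $v$ is one of them, then
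$$R'_v=(R'_v)_0[v,v^{-1}].$$
The left-hand side is the ring of an affine open subset of $U/\mathcal G$, so $(R'_v)_0$ is regular. The four affine schemes $\operatorname{Spec}(R'_v)_0$ cover $X$. Hence $X$ is regular.

**Step 3.** *$-K_X$ is ample and $(-K_X)^3=2\cdot5^r$.*

The open set $Y^\circ:=\{x_0\neq0\}\cup\{x_1\neq0\}$ is smooth, and its complement is the curve $x_0=x_1=z=0$. For a local function $a$ of degree zero, we have
$$(E\wedge D)(dx_i,da)=x_iD(a).$$
So $D:\mathcal O_Y\to\mathcal O_Y(1)$ is regular on $Y^\circ$. It vanishes nowhere on $Y^\circ$, because $D(\alpha_i)=x_i$.

Adjunction on $Y^\circ$ gives $\omega_Y\simeq\mathcal O_Y(6-15)=\mathcal O_Y(-9)$. By Proposition 5.2(2), $f^*\omega_X\simeq\mathcal O_Y(-5)$. Hence $-K_X$ is ample, and
$$(-K_X)^3=\frac15\cdot\frac{5^3\cdot6}{3\cdot5\cdot5}\cdot5^r=2\cdot5^r.\qquad∎$$

*Proof of Theorem 1.2.* Let $r\to\infty$ in Theorems 6.1 and 6.2. Both $(-K_X)^n$ and $\mu(X)$ tend to infinity. The birational invariant $\mu(X)$ divides the degree of every projective model of $X$, so these varieties are not birationally bounded. ∎

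## References

- [BD26] S. Bhutani, S. Das, *Boundedness of geometrically integral ε-klt del Pezzo surfaces*, arXiv:2609.24968.
- [BM24] F. Bernasconi, G. Martin, *Bounding geometrically integral del Pezzo surfaces*, arXiv:2306.07000.
- [BT22] F. Bernasconi, H. Tanaka, *On del Pezzo type surfaces in positive characteristic*, J. Inst. Math. Jussieu 21 (2022).
- [BTW26] S. Bhutani, H. Tanaka, J. Waldron, *Boundedness of ε-klt del Pezzo surfaces over imperfect fields*, arXiv:2612.23399.
- [Eke87] T. Ekedahl, *Foliations and inseparable morphisms*, Proc. Sympos. Pure Math. 46, Part 2 (1987).
- [ELW15] H. Esnault, M. Levine, O. Wittenberg, *Index of varieties over Henselian fields and Euler characteristics of coherent sheaves*, J. Algebraic Geom. 24 (2015).
- [Ful98] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [Jia13] C. Jiang, *Bounding the volumes of singular weak log del Pezzo surfaces*, Internat. J. Math. 24 (2013).
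- [JW21] L. Ji, J. Waldron, *Structure of geometrically non-reduced varieties*, arXiv:1909.04014.
- [Kol13] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge University Press, 2013.
- [Mad16] Z. Maddock, *Regular del Pezzo surfaces with irregularity*, J. Algebraic Geom. 25 (2016).
- [PW22] Zs. Patakfalvi, J. Waldron, *Singularities of general fibers and the LMMP*, arXiv:1708.04268.
- [Tan18a] H. Tanaka, *Behavior of canonical divisors under purely inseparable base changes*, arXiv:1502.01381.
- [Tan18b] H. Tanaka, *Minimal model program for excellent surfaces*, Ann. Inst. Fourier 68 (2018).
- [Tan24] H. Tanaka, *Boundedness of regular del Pezzo surfaces over imperfect fields*, arXiv:1905.00143.
- [Tan26] H. Tanaka, *Unboundedness of regular del Pezzo surfaces over imperfect fields*, arXiv:2611.24087.
- [WZ26] C. Wang, L. Zhang, *Geometric singularities of regular surfaces with nef anti-canonical divisors over imperfect fields*, arXiv:2604.05293.
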